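\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\bar\omega}
\newcommand{\bt}{\bar\theta}
\newcommand{\bp}{\bar\psi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Nonlinear stability of trapped vortices in flows past obstacles}
\author{Claude}
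\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that steady vortices trapped near smooth obstacles in a uniform stream are stable for all time under the 2D Euler equation. The perturbation is only required to be small in $L^1\cap L^p$, $p>2$, with no condition on its sign, its moments, or the size of its support. The result covers concentrated vortices at every nondegenerate, linearly stable equilibrium of one point vortex. It covers any number of vortices at a strict local maximum of the Kirchhoff--Routh function, provided that no vortex sheds fluid into a like-signed vortex of equal or greater strength. Within mirror-symmetric flows, it covers the F\"oppl pair behind a cylinder, as well as energy maximizing patches up to an explicit size. We also obtain stable flows with arbitrarily many identical vortices which are not local extremizers of the energy.
\end{abstract}

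\maketitle

\section{Introduction}

A vortex can stand still next to a body in a stream, like the twin eddies behind a cylinder or a vortex held above a wing. We study such \emph{trapped vortices} in $D=\bbR^2\setminus(O_1\cup\dots\cup O_n)$, where the obstacles $O_k$ are disjoint compact sets bounded by smooth Jordan curves. The vorticity equation reads
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=u[\omega]:=\nabla^\perp\psi[\omega],\qquad \psi[\omega]:=\psi_0+G\omega,
\end{equation}
with $\nabla^\perp=(\partial_2,-\partial_1)$. The background stream function $\psi_0$ is harmonic in $D$ and locally constant on $\partial D$, and $\nabla^\perp\psi_0\to e_1=(1,0)$ at infinity. Its circulations around the obstacles are arbitrary. The operator $G$ has as its kernel the \emph{Green's function} with zero circulations,
\[
G(x,y)=-\ell(x-y)+h(x,y),\qquad \ell(x):=\frac1{2\pi}\log|x|,
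\]
whose regular part $h$ is described in \S\ref{sec:prelim}. For bounded $\omega_0$ with bounded support, Yudovich's theory gives a unique global solution $\omega(t)=\omega_0\circ X_t^{-1}$, where $X_t$ is the area-preserving flow of $u$ on $\overline D$ (\cite{Yud}; see \cite{Kik,MP} for exterior domains).

The classical model consists of point vortices with circulations $\Gamma_1,\dots,\Gamma_N\ne0$. They move according to $\Gamma_i\dot z_i=\nabla_{z_i}^\perp\calK$, where
\begin{equation}\label{eq:KR}
\calK(z):=\sum_i\Gamma_i\psi_0(z_i)+\frac12\sum_i\Gamma_i^2h(z_i,z_i)+\sum_{i<j}\Gamma_i\Gamma_jG(z_i,z_j)
\end{equation}
is the Kirchhoff--Routh function \cite{Lin}. A strict local maximum of $\calK$ is a stable equilibrium of this system, and such equilibria have long been known to give rise to steady solutions of \eqref{eq:Euler}. As far as we know, it has remained open whether these solutions are stable under \eqref{eq:Euler} itself. This is the question treated here.

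\subsection{Main results}
Fix $p\in(2,\infty)$ and write $\|f\|:=\|f\|_{L^1(D)}+\|f\|_{L^p(D)}$. Distances between vorticities are measured in this norm. A set $\calS$ of steady solutions is \textbf{stable} if for every $\sigma>0$ there is $\delta>0$ such that
\[
\dist(\omega_0,\calS)<\delta\quad\Longrightarrow\quad \sup_{t\ge0}\dist(\omega(t),\calS)<\sigma
\]
for all bounded $\omega_0$ with bounded support. The number $\delta$ may depend neither on $\|\omega_0\|_\infty$ nor on the support.

Our steady solutions come from a standard variational problem. Take signs $s_i=\pm1$ and nonzero, bounded, compactly supported profiles $\rho_i\ge0$. Take open sets $U_i\Subset D$ with disjoint closures and $|U_i|>a_i:=|\{\rho_i>0\}|$. The admissible class is
\[
\calA:=\Big\{\sum_{i=1}^Ns_i\theta_i\ :\ \theta_i\text{ is a rearrangement of }\rho_i\text{ which vanishes outside }U_i\Big\}.
\]
We denote by $\calS$ the set of maximizers in $\calA$ of the \textbf{energy}
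\[
H[\omega]:=\int_D\psi_0\,\omega\,dx+\frac12\int_D\omega\,G\omega\,dx .
\]

Given a configuration $z$ of point vortices, put $\psi_*:=\psi_0+\sum_j\Gamma_jG(\cdot,z_j)$ and $u_*:=\nabla^\perp\psi_*$. For $i\ne j$, we say that $z_i$ \textbf{feeds} $z_j$ if for every $\eta>0$ there is a Lipschitz curve $X$ in $\overline D$ from $z_i$ to $z_j$ with
\begin{equation}\label{eq:feed}
|\dot X-u_*(X)|\le\eta\quad\text{at almost every time at which }\min_l|X-z_l|\ge\eta .
\end{equation}

\begin{theorem}[Concentrated vortices]\label{thm:conc}
Let $z$ be a strict local maximum of $\calK$, and assume that
\begin{equation}\label{eq:F}
z_i\text{ feeds }z_j\ \text{ and }\ \Gamma_i\Gamma_j>0\quad\Longrightarrow\quad|\Gamma_j|<|\Gamma_i| .
\end{equation}
Let $s_i=\operatorname{sgn}\Gamma_i$, let $U_i=B(z_i,r)$ with $r$ sufficiently small, and let $\rho_i$ be any profiles with $\int\rho_i=|\Gamma_i|$. Denote by $\calS_\eps$ the maximizing set for the profiles $\eps^{-2}\rho_i(\cdot/\eps)$. For all sufficiently small $\eps>0$, $\calS_\eps$ is a nonempty, compact and stable set of steady solutions of \eqref{eq:Euler}. The $i$-th core has diameter $O(\eps)$ and tends to $z_i$ as $\eps\to0$, uniformly on $\calS_\eps$.
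\end{theorem}

Condition \eqref{eq:F} is void for one vortex and for two vortices of opposite signs. For one vortex, linear stability of the point model is enough.

\begin{corollary}\label{cor:one}
Let $N=1$, and let $z$ be an equilibrium at which the linearized point vortex equation has nonzero, purely imaginary eigenvalues. Then the conclusions of Theorem \ref{thm:conc} hold.
\end{corollary}

There is a mirror-symmetric version of the problem, which we call the \textbf{odd setting}. Here $D$ is symmetric and $\psi_0$ is odd in $x_2$, and only odd vorticities are admitted. These are identified with their restrictions to the invariant region $D_+:=D\cap\{x_2>0\}$. The sets $U_i$ are compactly contained in $D_+$, and all curves lie in $\overline{D_+}$. The functionals $H$ and $\calK$ are replaced by one half of their values on the odd extension, so that the derivative of $H$ is still $\psi$. With these conventions, Theorems \ref{thm:conc} and \ref{thm:crit} hold in the odd setting with the same proofs.

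\begin{theorem}[F\"oppl pairs]\label{thm:Foppl}
Let $D=\{|x|>1\}$ and $\psi_0=x_2(1-|x|^{-2})$. In the odd setting, let the upper vortex have circulation $-\Gamma<0$.
\begin{enumerate}
\item[(i)] Theorem \ref{thm:conc} applies to the F\"oppl point, that is, the point $x\in D_+$ with $x_1>0$ and
\[
2|x|x_2=|x|^2-1,\qquad \Gamma=2\pi|x|^{-5}(|x|^2-1)^2(|x|^2+1).
\]
\item[(ii)] Let $0<a<\Gamma/(2\pi e)$. The maximizers of $H$ among all patches $-\frac{\Gamma}{\pi a^2}\mathbf 1_A$, with $A\subset D_+$ bounded and $|A|=\pi a^2$, form a nonempty, compact and stable set of steady solutions.
\end{enumerate}
\end{theorem}

Part (ii) is not perturbative. A free pair of point vortices moving at the speed of the stream has separation $\Gamma/2\pi$, and $2a$ may be as large as $73\%$ of this length. The symmetry is natural here, since the F\"oppl pair has an unstable asymmetric mode \cite{Fop,EFM}.

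Theorem \ref{thm:conc} also reaches flows to which the energy principle of Kelvin and Arnold does not apply.

\begin{theorem}[Stable flows which are not extremizers]\label{thm:array}
For every $N\ge2$ there is a stream past $N$ discs, and a nonempty, compact and stable set of steady solutions, each of which consists of $N$ separate patches with equal areas and equal vorticities. No element of this set is a local maximizer or a local minimizer of $H$ among its own rearrangements.
\end{theorem}

All of these results follow from one criterion, which allows cores of any size. For $\bo\in\calS$, the level of the stream function at the edge of the $i$-th core is
\begin{equation}\label{eq:gamma}
\gamma_i(\bo):=\sup\big\{t\ :\ |\{x\in U_i:s_i\psi[\bo](x)>t\}|>a_i\big\}.
\end{equation}
An \emph{$\eta$-path} is a Lipschitz curve $X:[0,T]\to\overline D$, $T\ge0$, with $\inf_{\bo\in\calS}|\dot X-u[\bo](X)|\le\eta$ almost everywhere. Let $\calW_i^\eta$ be the closure of the set of endpoints of $\eta$-paths starting in $\overline{U_i}$. The \textbf{wake} of the $i$-th vortex is $\calW_i:=\bigcap_{\eta>0}\calW_i^\eta$.

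\begin{theorem}[Stability criterion]\label{thm:crit}
Assume that, for each $i$,
\begin{equation}\label{eq:gap}
\beta_i:=\sup_{\bo\in\calS}\ \sup_{\calW_i\setminus U_i}s_i\psi[\bo]\ <\ \inf_{\bo\in\calS}\gamma_i(\bo)=:\gamma_i .
\end{equation}
Then $\calS$ is a stable set of steady solutions. Moreover, if $\dist(\omega_0,\calS)$ is small enough, then
\begin{equation}\label{eq:leak}
\sup_{t\ge0}\int_{D\setminus\bigcup_iU_i}|\omega(t)|\,dx\le C\dist(\omega_0,\calS).
\end{equation}
\end{theorem}

\begin{remark}
Stability refers to the maximizing set; we do not prove that it is a single point. We make no claim when \eqref{eq:F} fails, or for obstacles with sharp edges.
\end{remark}

\subsection{Mathematical literature on trapped vortices}
F\"oppl \cite{Fop} found the standing pair behind a cylinder in 1913, and Saffman--Sheffield \cite{SS} found stable positions of a point vortex over a wing. Equilibria with more vortices were constructed by Miller \cite{Mil}. Steady Euler flows past obstacles were obtained variationally by Turkington \cite{Tur}, Elcrat--Miller \cite{EM87,EM95} and Badiani \cite{Bad}, and in a strip by Yu \cite{Yu}. The existence and concentration statements above are of this known type, and we include proofs because we need the accompanying estimates. Elcrat--Fornberg--Miller \cite{EFM} found numerically that F\"oppl patches are neutrally stable to symmetric perturbations. Theorem \ref{thm:Foppl} is a nonlinear counterpart of this observation.

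In bounded domains, Burton \cite{Bur05} proved that strict local extremizers of the energy are stable. Wang \cite{Wang} treated one concentrated vortex and two of opposite signs, and Cao--Wang \cite{CW} proved global persistence in the same two cases. For more vortices, there are results on spectral stability \cite{LWZ} and on confinement for long finite times \cite{Mey}.

In unbounded domains, stability theorems usually assume a sign condition, as in \cite{BNL,AC}. Abe--Choi--Jeong--Qin \cite{ACJQ} removed it for the Lamb dipole in the half-plane. They use a Lagrangian bootstrap which separates the dipole from the vorticity that it leaves behind; see also \cite{AJY}. Jeong--Qin--Woo \cite{JQW} treated von K\'arm\'an streets without sign or symmetry conditions, as long as the vertical extent of the support obeys a given bound.

\subsection{Ideas and difficulties of the proof}
There are two obstacles to the energy method. First, $\psi_0$ grows like $x_2$, so an arbitrarily small amount of distant vorticity can carry any amount of energy, of either sign. Second, the self-energy of a core is convex in its circulation. Two identical vortices can therefore raise their energy by exchanging fluid, however small the cores are.

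For the first, we cut off the energy at a large radius $R$ and remove the logarithmic part of the interaction with the far field. The new functional is not conserved, but a particle at $X(t)$ changes it at a rate $O(|X|^{-2})$, and only while $|X|\ge R$. The stream carries each particle through this region at most once on the way in and once on the way out. Hence the total error is controlled by the \emph{mass} involved, regardless of how long we wait.

This mass includes the fluid lost by the cores. We label that fluid by transporting the steady cores with the perturbed flow, a device from \cite{Bur05}. We then compare with the configuration in which the lost fluid is put back. A refilling of this kind is used for wrong-signed vorticity in \cite[\S6]{JQW}, and the observation that small debris cannot keep up with a vortex underlies \cite{ACJQ}. In our setting, putting back a unit of mass gains $\gamma_i$. The same unit accounts for at most $\beta_i$, whether it is still nearby or has already left, because it can only travel along its own wake. Points outside the wake never enter the comparison, which resolves the second difficulty.

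\subsection{Organization of the paper}
Basic estimates and the existence of maximizers are in \S\ref{sec:prelim}. Theorem \ref{thm:crit} is proved in \S\ref{sec:stab}, and Theorem \ref{thm:conc} and Corollary \ref{cor:one} in \S\ref{sec:conc}. Theorems \ref{thm:Foppl} and \ref{thm:array} are proved in \S\ref{sec:Foppl} and \S\ref{sec:array}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic estimates}

\subsubsection{Green's function}
For $b\in C^{1,\alpha}(\partial D)$, let $v=\calT b$ solve the classical modified Dirichlet problem: $v$ is harmonic in $D$ and tends to $0$ at infinity, $v-b$ is locally constant on $\partial D$, and $v$ has zero flux through each $\partial O_k$. We set $h(\cdot,y):=\calT[\ell(\cdot-y)]$. By Green's formula $h$ is symmetric, and so it is harmonic in both variables. We write $hf$ for the associated integral operator, and $B_\varrho:=B(0,\varrho)$.

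\begin{lemma}\label{lem:T}
We have $\|\calT b\|_\infty\le\sum_k\osc_{\partial O_k}b$.
\end{lemma}

\begin{proof}
By the maximum principle, the range of $v=\calT b$ on $\overline D\cup\{\infty\}$ is the convex hull of the intervals $v(\partial O_k)$. It contains $0$. If these intervals leave a gap, choose a regular value $t\ne0$ in it. One of the sets $\{v>t\}$, $\{v<t\}$ is bounded, and its boundary consists of $\{v=t\}$ and of whole curves $\partial O_k$. The divergence theorem gives $\int_{\{v=t\}}|\nabla v|=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:G}
Let $f\in L^p(D)$ be supported in $\overline{B_\varrho}$, where $\varrho\ge1$ and $B_\varrho$ contains the obstacles.
\begin{enumerate}
\item[(i)] $\|hf\|_\infty+\|\nabla Gf\|_\infty\le C\|f\|$, with $C$ independent of $\varrho$.
\item[(ii)] $|Gf|\le C_\varrho\|f\|$ on $D\cap B_{4\varrho}$. For $x\in D$ with $|x|\ge1$, the function $v:=Gf+\ell\int f$ satisfies
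\[
|x||v(x)|+|x|^2|\nabla v(x)|\le C_\varrho\|f\|.
\]
\item[(iii)] If $\int f=0$ and $f\ne0$, then $\int f\,Gf>0$.
\item[(iv)] $\int f\,hf\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V:=-\ell*f$. Then $\|\nabla V\|_{C^\alpha(\bbR^2)}\le C\|f\|$ with $\alpha=1-2/p$, and $hf=-\calT V$. Lemma \ref{lem:T} and the Schauder estimates give (i). The bounds in (ii) follow on $B_{4\varrho}$. Outside $\overline{B_\varrho}$ the function $v$ is harmonic and vanishes at infinity, and inversion gives the decay. For (iii), integration by parts gives $\int f\,Gf=\int_D|\nabla Gf|^2$. Finally, $V+hf$ is locally constant on $\partial D$, and both summands have zero flux through each $\partial O_k$. Green's formula gives
\[
\int_Df\,hf=\int_{\partial D}(V\partial_nhf-hf\,\partial_nV)=-\int_D|\nabla hf|^2-\int_{\bbR^2\setminus D}|\nabla V|^2 .\qedhere
\]
\end{proof}

\subsubsection{Trajectories in the far field}

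\begin{lemma}\label{lem:pass}
Let $X:[0,T]\to\bbR^2$ be Lipschitz, with $|\dot X-e_1|\le\frac1{10}$ almost everywhere on $\{|X|\ge R_0\}$.
\begin{enumerate}
\item[(i)] After any visit of $X$ to $\overline{B_{R_0}}$, we have $\frac d{dt}|X|\ge\frac12$ almost everywhere on $\{|X|\ge10R_0\}$.
\item[(ii)] For $R\ge10R_0$, we have $\int_0^T\mathbf 1_{\{|X|\ge R\}}|X|^{-2}\,dt\le7/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|X(t)|\ge10R_0$, and let $t_0<t$ be the last time with $|X(t_0)|=R_0$. Then $X(t)=X(t_0)+(t-t_0)(e_1+\xi)$ with $|\xi|\le\frac1{10}$. Hence $|X(t)|\le R_0+1.1(t-t_0)$, and
\[
X\cdot\dot X\ge0.79(t-t_0)-1.1R_0\ge0.7|X|-1.8R_0\ge\tfrac12|X| .
\]
This is (i). If $X$ visits $\overline{B_{R_0}}$, then (i) and its time reversal bound the integral in (ii) by $4/R$. Otherwise $\dot X_1\ge0.9$ throughout. Since the integrand is at most $2/(R^2+X_1^2)$, the integral is at most $2\pi/(0.9R)<7/R$.
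\end{proof}

\subsection{Existence of maximizers}
Let $M:=\sup_\calA H$. For $\bo\in\calS$ we write $\bo=\sum s_i\bt_i$, $\bp=\psi[\bo]$ and $\bar u=u[\bo]$.

\begin{proposition}\label{prop:max}
The set $\calS$ is nonempty and compact, and every maximizing sequence in $\calA$ has a subsequence converging in norm to an element of $\calS$. Each $\bo\in\calS$ satisfies
\begin{equation}\label{eq:EL}
s_i\bp\ge\gamma_i(\bo)\quad\text{on }\supp\bt_i .
\end{equation}
If $\supp\bt_i\subset U_i$ for all $i$, then $\bo$ is steady.
\end{proposition}

\begin{proof}
The weak closure in $L^p(U_i)$ of a class of rearrangements is convex and weakly compact, and its extreme points are the rearrangements \cite{Bur87,Bur89}. On the weak closure of $\calA$, the energy is weakly continuous, and it is strictly convex by Lemma \ref{lem:G}(iii). A weak limit of a maximizing sequence is therefore an extreme point, and lies in $\calS$. All elements of $\calA$ have the same $L^p$ norm, so the convergence is strong.

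If \eqref{eq:EL} fails, then $s_i\bp<t<\gamma_i(\bo)$ on a subset of $\{\bt_i>0\}$ of positive measure, for some $t$. By \eqref{eq:gamma}, the set $\{x\in U_i:s_i\bp>t,\ \bt_i=0\}$ also has positive measure. Moving a piece of $\bt_i$ from the first set to the second increases $H$, by convexity. This is impossible.

Finally, let $\chi\in C_c^\infty(D)$. If the supports lie in the open sets $U_i$, the flow of $\nabla^\perp\chi$ keeps $\bo$ in $\calA$ for short times. Differentiating $H$ along this flow gives $\int\bo\,\bar u\cdot\nabla\chi=0$.
\end{proof}

\section{Localized energy and stability}\label{sec:stab}

In this section we prove Theorem \ref{thm:crit}. Fix $R_0\ge1$ so that $B_{R_0}$ contains the obstacles and the sets $\overline{U_i}$, and
\begin{equation}\label{eq:R0}
|\bar u(x)-e_1|\le\tfrac1{20}\qquad\text{for }|x|\ge R_0,\ \bo\in\calS .
\end{equation}
Let $R\ge10R_0$. Constants $C$ are independent of $R$, while constants $C_R$ may depend on it. Neither depends on time or on the solution.

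\subsection{The localized energy}
Let $\varphi$ be smooth, radial and nonincreasing, with $\varphi=1$ on $B_R$, $\varphi=0$ outside $B_{2R}$, and $|\nabla\varphi|\le C/R$. Define the symmetric kernel
\[
G_R(x,y):=\varphi(x)\varphi(y)G+\varphi(x)(1-\varphi(y))\big(G+\ell(y)\big)+(1-\varphi(x))\varphi(y)\big(G+\ell(x)\big),
\]
where $G=G(x,y)$, and set
\[
H_R[\omega]:=\int\varphi\psi_0\,\omega+\frac12\iint G_R(x,y)\omega(x)\omega(y).
\]
(In the odd setting $H_R$ is halved, like $H$.) Then $H_R=H$ on $\calA$. The derivative of $H_R$ at $\omega$ is
\begin{equation}\label{eq:w}
w[\omega]=\varphi\,\psi^\sharp[\omega]+(1-\varphi)\,v[\omega],
\end{equation}
where
\[
\psi^\sharp[\omega]:=\psi[\omega]+\int(1-\varphi)\ell\,\omega,\qquad v[\omega]:=G(\varphi\omega)+\ell\int\varphi\omega .
\]
Note that $\psi^\sharp[\omega]-\psi[\omega]$ is a constant, which vanishes for $\omega\in\calA$. As $H_R$ is quadratic,
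\begin{equation}\label{eq:quad}
H_R[\omega']-H_R[\omega]=\int w\Big[\frac{\omega+\omega'}2\Big](\omega'-\omega).
\end{equation}

\begin{lemma}\label{lem:w}
For $\omega,\omega'\in L^p(D)$ with bounded supports,
\begin{equation}\label{eq:wLip}
\|\psi^\sharp[\omega]-\psi^\sharp[\omega']\|_{L^\infty(D\cap B_{2R})}+\|w[\omega]-w[\omega']\|_{C^1(\overline D)}\le C_R\|\omega-\omega'\| .
\end{equation}
Moreover, for $\bo\in\calS$,
\begin{equation}\label{eq:tail}
\big|(1-\varphi)v[\bo]\big|\le\frac CR,\qquad \big|\nabla\big((1-\varphi)v[\omega]\big)\big|\le\big(C+C_R\|\omega-\bo\|\big)\frac{\mathbf 1_{\{|x|\ge R\}}}{|x|^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $|x|\le2R$ and all $y$,
\[
\big|(1-\varphi(y))\ell(y)-\ell(x-y)\big|\le C_R+|\ell(x-y)|\mathbf 1_{\{|x-y|<1\}} .
\]
Together with Lemma \ref{lem:G}(i), this bounds $\psi^\sharp[\omega]-\psi^\sharp[\omega']$ in $C^1(\overline{D\cap B_{2R}})$. The remaining bounds follow from Lemma \ref{lem:G}(ii). We apply it to $\bo$ with $\varrho=R_0$, and to $\varphi(\omega-\omega')$ and $\varphi(\omega-\bo)$ with $\varrho=2R$.
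\end{proof}

\begin{lemma}[Energy balance]\label{lem:bal}
Every solution of \eqref{eq:Euler} satisfies
\begin{equation}\label{eq:bal}
\frac d{dt}H_R[\omega]=\int\omega\,\psi^\sharp[\omega]\,u\cdot\nabla\varphi+\int\omega\,u\cdot\nabla\big((1-\varphi)v[\omega]\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $t\mapsto\omega(t)$ is continuous in norm, so $w_t:=w[\omega(t)]$ is continuous in $C^1(\overline D)$. By \eqref{eq:quad},
\[
H_R[\omega(t')]-H_R[\omega(t)]=\frac12\int\omega_0\,\big((w_t+w_{t'})\circ X_{t'}-(w_t+w_{t'})\circ X_t\big).
\]
The derivative is therefore $\int\omega\,u\cdot\nabla w_t$. Now use \eqref{eq:w} and $u\cdot\nabla\psi^\sharp[\omega]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
Since $\partial U_i\subset\calW_i\setminus U_i$, \eqref{eq:gap} and \eqref{eq:EL} give $\supp\bt_i\subset U_i$. The elements of $\calS$ are thus steady. Choose $c>0$ with $\gamma_i-\beta_i\ge4c$ for all $i$. The remaining parameters are chosen in the order
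\[
c\longrightarrow R\longrightarrow\eta\longrightarrow\sigma\longrightarrow\delta,
\]
with $R$ large and the others small, and with $\delta\le\sigma$.

By compactness of $\calS$, the function $\max_{\bo\in\calS}s_i\bp$ is continuous. As $\eta\to0$, the compact sets $(\calW_i^\eta\setminus U_i)\cap\overline{B_{2R}}$ decrease to a subset of $\calW_i\setminus U_i$. Given $R$, we can therefore fix $\eta\le\frac1{20}$ such that
\begin{equation}\label{eq:wake}
s_i\bp\le\beta_i+\frac c2\quad\text{on }(\calW_i^\eta\setminus U_i)\cap\overline{B_{2R}},\qquad\bo\in\calS .
\end{equation}

\medskip\noindent\textbf{Step 1: Labels and bootstrap hypothesis.}
Let $\|\omega_0-\sum s_i\theta_i^0\|\le\delta$, where $\sum s_i\theta^0_i\in\calS$. Put
\[
\theta_i(t):=\theta_i^0\circ X_t^{-1},\qquad\theta:=\sum s_i\theta_i,\qquad g:=\omega-\theta .
\]
Then $g$ is transported, and $\|g(t)\|\le\delta$. The function
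\[
d(t):=\min_{\bo\in\calS}\sum_i\|\theta_i(t)-\bt_i\|
\]
is continuous and vanishes at $t=0$. We assume that $d\le\sigma$ on $[0,T]$, and prove that $d(T)\le\sigma/2$. It then follows that $\dist(\omega(t),\calS)\le2\sigma$ for all $t\ge0$.

For each $t\le T$, some $\bo\in\calS$ satisfies $\|\omega(t)-\bo\|\le2\sigma$. For small $\sigma$, Lemma \ref{lem:G}(i) shows that every particle trajectory on $[0,T]$ is an $\eta$-path. By \eqref{eq:R0}, it satisfies the hypothesis of Lemma \ref{lem:pass}. In particular, $\theta_i(t)$ is supported in $\calW_i^\eta$. Define the lost parts and their masses by
\[
\theta_i^{\rm out}:=\theta_i(T)\mathbf 1_{D\setminus U_i},\qquad m_i:=\int\theta_i^{\rm out},\qquad m:=\sum_im_i .
\]

\medskip\noindent\textbf{Step 2: Energy carried away by the stream.}
We integrate \eqref{eq:bal} over $[0,T]$ in Lagrangian variables, splitting the explicit factor $\omega$ as $g+\sum s_i\theta_i$. On $\supp\nabla\varphi$ we have $|\psi^\sharp[\omega]|\le C_R$. By \eqref{eq:tail} and Lemma \ref{lem:pass}(ii), the contribution of $g$ is at most $C_R\delta$ in absolute value.

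Consider a particle $X(t)$ starting in $U_i$. By Lemma \ref{lem:pass}(i), $\varphi(X(t))$ is nonincreasing. Whenever $R\le|X(t)|\le2R$, \eqref{eq:wake} and \eqref{eq:wLip} give $s_i\psi^\sharp[\omega](X)\le\beta_i+c$, if $\sigma$ is small. Hence
\[
\int_0^Ts_i\psi^\sharp[\omega](X)\,\frac d{dt}\varphi(X)\,dt\ge-(\beta_i+c)\big(1-\varphi(X(T))\big).
\]
For small $\sigma$, the second term of \eqref{eq:bal} contributes at most $C/R$ along this trajectory, by \eqref{eq:tail} and Lemma \ref{lem:pass}(ii). It contributes nothing unless $|X(T)|\ge R$, because the particle cannot return to $B_R$ once it has left. Such particles are counted in $m_i$.

By \eqref{eq:quad} and \eqref{eq:wLip}, we have $|H_R[\omega]-H_R[\theta]|\le C_R\delta$ at times $0$ and $T$. Since $H_R[\theta(0)]=M$, we conclude that
\begin{equation}\label{eq:dyn}
H_R[\theta(T)]\ge M-\sum_i(\beta_i+c)\int(1-\varphi)\theta_i^{\rm out}-\frac CRm-C_R\delta .
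\end{equation}

\medskip\noindent\textbf{Step 3: Refilling the cores.}
Choose $\bo\in\calS$ which attains $d(T)$. Then $\sum_i\|\theta_i^{\rm out}\|\le\sigma$. By \eqref{eq:gamma}, the set
\[
F_i:=\{x\in U_i:s_i\bp>\gamma_i-c,\ \theta_i(T)=0\}
\]
has measure greater than $a_i-|U_i\cap\{\theta_i(T)>0\}|=|\{\theta_i^{\rm out}>0\}|$. So there is a rearrangement $\zeta_i$ of $\theta_i^{\rm out}$ which vanishes outside $F_i$. Set
\[
\tilde\theta_i:=\theta_i(T)-\theta_i^{\rm out}+\zeta_i,\qquad\tilde\theta:=\sum s_i\tilde\theta_i\in\calA .
\]
We have $\|\tilde\theta-\bo\|\le3\sigma$ and $\|\tilde\theta-\theta(T)\|_{L^1}\le2m$. By \eqref{eq:quad} and \eqref{eq:wLip},
\[
H[\tilde\theta]-H_R[\theta(T)]\ge\sum_i\int s_iw[\bo]\,(\zeta_i-\theta_i^{\rm out})-C_R\sigma m .
\]
Here $w[\bo]=\bp$ on $U_i$, and $|w[\bo]-\varphi\bp|\le C/R$ everywhere. Using \eqref{eq:wake} on the support of $\varphi\theta_i^{\rm out}$, we obtain
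\begin{equation}\label{eq:stat}
H[\tilde\theta]-H_R[\theta(T)]\ge\sum_i(\gamma_i-c)m_i-\sum_i(\beta_i+c)\int\varphi\,\theta_i^{\rm out}-\Big(\frac CR+C_R\sigma\Big)m .
\end{equation}

\medskip\noindent\textbf{Step 4: Conclusion.}
The cutoff disappears from the sum of \eqref{eq:dyn} and \eqref{eq:stat}, which gives
\[
H[\tilde\theta]\ge M+\Big(2c-\frac CR-C_R\sigma\Big)m-C_R\delta .
\]
Choose $R$ with $C/R\le c/2$, and then $\sigma$ with $C_R\sigma\le c/2$. We find
\begin{equation}\label{eq:final}
\big(M-H[\tilde\theta]\big)+cm\le C_R\delta,
\end{equation}
and both terms on the left are nonnegative. By Proposition \ref{prop:max}, $\dist(\tilde\theta,\calS)\to0$ as $\delta\to0$, uniformly in $T$ and $\omega_0$. Since the profiles are bounded, we also have $\|\tilde\theta_i-\theta_i(T)\|\le C(m+m^{1/p})$. Thus $d(T)\le\sigma/2$ for small $\delta$, which closes the bootstrap. Finally, \eqref{eq:final} holds for every $T$, and $R$ does not depend on $\sigma$ or $\delta$. This proves \eqref{eq:leak}.\qed

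\section{Concentrated vortices}\label{sec:conc}

Let $z$ be as in Theorem \ref{thm:conc}. Choose $\eta_0>0$ so that the closed discs $\overline{B(z_i,\eta_0)}$ are disjoint and lie in $D$. We also require that, whenever $z_i$ does not feed $z_j$, no curve from $z_i$ to $z_j$ satisfies \eqref{eq:feed} with $\eta=\eta_0$. Let $r<\eta_0$ be so small that $z$ is the only maximum point of $\calK$ on $\prod_i\overline{U_i}$. Put $\Lambda:=\frac1{2\pi}\log\frac1\eps$. In this section, constants are independent of $\eps$ and of $\bo\in\calS_\eps$.

\subsection{Quantitative estimates}
The following is a version of Turkington's concentration estimates \cite{Tur}.

\begin{proposition}\label{prop:conc}
For small $\eps$ and $\bo\in\calS_\eps$,
\begin{equation}\label{eq:thr}
\gamma_i(\bo)\ge|\Gamma_i|\Lambda-C,\qquad\diam(\supp\bt_i)\le C\eps .
\end{equation}
As $\eps\to0$, $\supp\bt_i$ tends to $z_i$, and for every $r'>0$,
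\begin{equation}\label{eq:conv}
|\bp-\psi_*|+(1+|x|^2)|\bar u-u_*|\to0\quad\text{uniformly on }\overline D\setminus\bigcup_jB(z_j,r').
\end{equation}
These limits are uniform in $\bo\in\calS_\eps$.
\end{proposition}

\begin{proof}
For $\omega=\sum s_i\theta_i\in\calA$, write
\[
H[\omega]=\frac\Lambda2\sum_i\Gamma_i^2+\frac12\sum_i\int\theta_iP[\theta_i]+Q[\omega],\qquad P[\theta](x):=\frac1{2\pi}\int\log\frac\eps{|x-y|}\,\theta(y)\,dy .
\]
Here $Q$ collects the terms with smooth kernels. It is bounded, and it tends to $\calK(z')$ if the supports shrink to points $z_i'$. Since $\theta_i\le C\eps^{-2}$ and $\int\theta_i=|\Gamma_i|$, we have
\begin{equation}\label{eq:P}
P[\theta_i]\le C,\qquad|\nabla P[\theta_i]|\le\frac C\eps,\qquad\big\|s_i\psi[\omega]-|\Gamma_i|\Lambda-P[\theta_i]\big\|_{C^1(\overline{U_i})}\le C .
\end{equation}
Let $\omega^*=\sum s_i\theta_i^*$ consist of the symmetric decreasing rearrangements centered at the $z_i$. Then $Q[\omega^*]=\calK(z)$ by the mean value property. The numbers $\int\theta_i^*P[\theta_i^*]$ do not depend on $\eps$, and they dominate $\int\bt_iP[\bt_i]$ by the Riesz inequality. Hence $H[\bo]\ge H[\omega^*]$ implies
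\begin{equation}\label{eq:comp}
\int\bt_iP[\bt_i]\ge-C,\qquad Q[\bo]\ge\calK(z).
\end{equation}

In particular, $P[\bt_i](x_0)\ge-C$ at some $x_0\in U_i$. For a large fixed $L$, the set $U_i\cap B(x_0,L\eps)$ has larger area than $\{\bt_i>0\}$. On this set $s_i\bp\ge|\Gamma_i|\Lambda-C$ by \eqref{eq:P}. This is the first bound in \eqref{eq:thr}.

By \eqref{eq:EL} and \eqref{eq:P}, every $x\in\supp\bt_i$ now satisfies, for all $L>1$,
\[
-C\le P[\bt_i](x)\le C-\frac{\log L}{2\pi}\int_{|y-x|>L\eps}\bt_i\,dy .
\]
For large $L$, more than half of the mass lies in $B(x,L\eps)$. Any two such discs intersect, which bounds the diameter. By \eqref{eq:comp}, every limit $z'$ of the supports has $\calK(z')\ge\calK(z)$, so $z'=z$.

To prove \eqref{eq:conv}, we may assume $r'<r$. Let $\chi$ be a radial mollifier supported in $B_{r'/4}$, and put $f:=\chi*(\bo-\sum\Gamma_j\delta_{z_j})$. For small $\eps$, the mean value property gives $\bp-\psi_*=Gf$ outside the discs $B(z_j,r')$. Since $\int f=0$ and $\|f\|\to0$, Lemma \ref{lem:G} applies.
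\end{proof}

\subsection{The stream function on the wake}

\begin{lemma}\label{lem:wake}
For small $\eps$ and $\bo\in\calS_\eps$, we have $|\bp|\le C$ on $\calW_i\setminus\bigcup_jU_j$. If $j\neq i$ and $z_i$ does not feed $z_j$, then $\calW_i\cap U_j=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:conv}, $R_0$ in \eqref{eq:R0} can be taken independent of $\eps$, and for the first claim it suffices to bound $\psi_*$ on $\calW_i\setminus\overline{B_{10R_0}}$. Let $X$ be an $\eta$-path from $\overline{U_i}$ to a point $x$ with $|x|>10R_0$, where $\eta\le\frac1{20}$. After it reaches $\partial B_{10R_0}$, Lemma \ref{lem:pass} and \eqref{eq:conv} give
\[
\frac d{dt}|X|\ge\frac12,\qquad\Big|\frac d{dt}\psi_*(X)\Big|=\big|\nabla\psi_*\cdot(\dot X-u_*)\big|\le C\big(\eta+|X|^{-2}\big).
\]
Thus $|\psi_*(x)|\le C+C\eta|x|$. This persists on $\calW_i^\eta\setminus\overline{B_{10R_0}}$, and we let $\eta\to0$ at fixed $x$.

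For small $\eps$, \eqref{eq:conv} shows that every $\frac{\eta_0}2$-path satisfies \eqref{eq:feed} with $\eta=\eta_0$. If such a path led from $\overline{U_i}$ to $U_j$, we could extend it by two segments to a curve from $z_i$ to $z_j$ with the same property. The choice of $\eta_0$ excludes this.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conc}}]
On $U_j$ we have $|\Gamma_j|\Lambda+P[\bt_j]=-\ell*\bt_j\ge-C$. So \eqref{eq:P} gives
\[
-C\le s_j\bp\le|\Gamma_j|\Lambda+C\quad\text{on }U_j .
\]
Let $\Gamma_i'$ be the largest $|\Gamma_j|$ among the like-signed vortices fed by $z_i$, and let $\Gamma_i'=0$ if there are none. Lemma \ref{lem:wake} yields $\beta_i\le\Gamma_i'\Lambda+C$, whereas $\gamma_i\ge|\Gamma_i|\Lambda-C$. By \eqref{eq:F}, $\Gamma_i'<|\Gamma_i|$. Hence \eqref{eq:gap} holds for small $\eps$, and the theorem follows from Theorem \ref{thm:crit} and Propositions \ref{prop:max} and \ref{prop:conc}.
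\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:one}}]
The hypothesis means that $\det\nabla^2\calK(z)>0$. Apply Lemma \ref{lem:G}(iv) to $f=\partial_k\chi(\cdot-z)$, where $\chi$ is a radial mollifier with small support. This gives $\partial_{x_k}\partial_{y_k}h(z,z)\le0$, and so
\[
\Delta\calK(z)=\Gamma_1^2\sum_{k=1}^2\partial_{x_k}\partial_{y_k}h(z,z)\le0 .
\]
Therefore $\nabla^2\calK(z)$ is negative definite.
\end{proof}

\section{F\"oppl vortex pairs}\label{sec:Foppl}

In this section we prove Theorem \ref{thm:Foppl}. Identify $\bbR^2$ with $\mathbb C$. The map $J(x)=x+1/x$ takes $D_+$ conformally onto the upper half-plane, and $\psi_0=\operatorname{Im}J$. The Dirichlet Green's function of $D_+$ is
\[
G_+(x,y)=G(x,y)-G(x,\bar y)=G_\infty(J(x),J(y)),\qquad G_\infty(x,y):=\frac1{4\pi}\log\Big(1+\frac{4x_2y_2}{|x-y|^2}\Big).
\]
By domain monotonicity, $0<G_+\le G_\infty$.

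\subsection{The point vortex problem}
In the quadrant $D_+\cap\{x_1>0\}$, we use the coordinates $q=\psi_0>0$ and $t=1-|x|^{-2}\in(0,1)$. Then $|J'|^2=t^2+4q^2(1-t)^2/t^2$, and
\[
\calK=-\Gamma q+\frac{\Gamma^2}{4\pi}\log\frac{2q}{|J'|}=-\Gamma q-\frac{\Gamma^2}{8\pi}\log\Big(\frac{t^2}{4q^2}+\frac{(1-t)^2}{t^2}\Big).
\]
For fixed $q$, the argument of the last logarithm is strictly convex in $t\in(0,1)$. It is minimal exactly when $t^4=4q^2(1-t)$, that is, on the curve $2|x|x_2=|x|^2-1$. Along this curve $q$ increases with $t$, and
\[
\frac{d\calK}{dq}=-\Gamma+\frac{\Gamma^2}{4\pi q(2-t)},\qquad q(2-t)=\frac{t^2(2-t)}{2\sqrt{1-t}} .
\]
The last expression increases strictly from $0$ to $\infty$. Hence $\calK$ has a unique maximum point in the quadrant, where $\Gamma=4\pi q(2-t)$. This is the F\"oppl point, and part (i) follows.

\subsection{Patches of finite size}
Put $\lambda:=\Gamma/(\pi a^2)$ and write $\omega=-\theta$ on $D_+$. We relax the problem to the convex class
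\[
\calC:=\Big\{0\le\theta\le\lambda,\ \int_{D_+}\theta\le\Gamma,\ \int_{D_+}|x|^2\theta<\infty\Big\}.
\]
For $\nu\ge0$, set
\[
E_\nu[\theta]:=\frac12\int\theta\,G_+\theta-\int(\psi_0+\nu|x|^2)\theta,\qquad\Psi_\nu:=G_+\theta-\psi_0-\nu|x|^2 .
\]
Thus $E_0[\theta]=H[-\theta]$. Let $M_0:=\sup_\calC E_0$, and let $E_\infty$ be the functional on the half-plane obtained from $E_0$ by replacing $(G_+,\psi_0)$ with $(G_\infty,x_2)$. For $\theta\in\calC$, Lemma \ref{lem:G}(i) and the bound $G_\infty\le\frac1{2\pi}\log(1+2x_2/|x-y|)$ give
\begin{equation}\label{eq:G+}
|\nabla G_+\theta|\le C,\qquad G_+\theta\le C\min\big\{\dist(x,\partial D_+),\ \log(2+x_2)\big\}.
\end{equation}
Since $\psi_0\ge x_2-1$, we have $M_0<\infty$. For $\nu>0$, a maximizing sequence for $E_\nu$ has bounded second moments, so a weak limit is a maximizer.

A disc of radius $a$ centered at height $\Gamma/4\pi>a$ is admissible when it is far from the cylinder. Sending it to infinity gives
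\begin{equation}\label{eq:M0}
M_0\ge\frac{\Gamma^2}{4\pi}\Big(\log\frac\Gamma{2\pi a}-\frac34\Big).
\end{equation}

\begin{lemma}\label{lem:patch}
Let $\nu\ge0$, and let $\theta$ maximize $E_\nu$ on $\calC$. Then $\theta=\lambda\mathbf 1_{\{\Psi_\nu>\gamma\}}$ for some $\gamma\ge0$, and $\int\theta=\Gamma$ if $\gamma>0$. Moreover,
\begin{equation}\label{eq:SV}
\gamma\Gamma\ge2E_\nu[\theta]-\Big(1+\frac{4\nu}\lambda\Big)\frac{\Gamma^2}{8\pi}.
\end{equation}
\end{lemma}

\begin{proof}
The first variation shows that $\theta$ maximizes $\theta'\mapsto\int\Psi_\nu\theta'$ on $\calC$. Hence there is $\gamma\ge0$ such that $\theta=\lambda$ where $\Psi_\nu>\gamma$, $\theta=0$ where $\Psi_\nu<\gamma$, and $\int\theta=\Gamma$ if $\gamma>0$. Almost everywhere on $\{\Psi_\nu=\gamma\}$ we have $0=-\Delta\Psi_\nu=\theta+4\nu$, so $\theta=0$ there.

The open set $A:=\{\Psi_\nu>\gamma\}$ has area at most $\Gamma/\lambda$. The function $V:=\Psi_\nu-\gamma$ is bounded on $A$ with bounded gradient, and it vanishes on $\partial A$ because $\Psi_\nu\le0$ on $\partial D_+$. So $V\in H^1_0(A)$ and $-\Delta V=\lambda+4\nu$ in $A$. The Saint-Venant inequality \cite{Tal} gives $\int_AV\le(\lambda+4\nu)|A|^2/8\pi$. Since $2E_\nu[\theta]\le\int\theta\Psi_\nu\le\gamma\Gamma+\lambda\int_AV$, we obtain \eqref{eq:SV}.
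\end{proof}

The hypothesis $a<\Gamma/(2\pi e)$ says exactly that
\[
\gamma_0:=\frac\Gamma{4\pi}\log\frac\Gamma{2\pi ea}>0 .
\]

\begin{lemma}\label{lem:cpt}
Let $\nu_k\ge0$ tend to $0$, and let $\theta_k=\lambda\mathbf 1_{A_k}$ maximize $E_{\nu_k}$, with multiplier $\gamma^k$. Along a subsequence, $\gamma^k\ge\gamma_0$ and the sets $A_k$ lie in a fixed compact subset of $D_+$.
\end{lemma}

\begin{proof}
Both $E_{\nu_k}[\theta_k]$ and $E_0[\theta_k]$ tend to $M_0$. By \eqref{eq:M0} and \eqref{eq:SV}, $\liminf\gamma^k\ge2\gamma_0$. Thus $G_+\theta_k\ge\gamma_0+\psi_0$ on $A_k$ for large $k$. By \eqref{eq:G+}, $\dist(x,\partial D_+)\ge1/C$ and $x_2\le C$ on $A_k$. It remains to exclude horizontal escape.

For $x\in A_k$ and $L>1$, the bound $G_+\le G_\infty$ gives
\[
\gamma_0\le G_+\theta_k(x)\le\frac C{L^2}+C_L\Big(\int_{B(x,L)}\theta_k\Big)^{1/2}.
\]
Fix $L$ large. Then each disc $B(x,L)$ with $x\in A_k$ carries a definite mass, so $A_k$ is covered by a bounded number of discs of radius $2L$. After passing to a subsequence, we can write
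\[
\theta_k=\theta_k^0+\sum_{j=1}^K\theta_k^j(\cdot-b_k^je_1),\qquad|b_k^j|\to\infty,\qquad|b_k^i-b_k^j|\to\infty\quad(i\ne j),
\]
where the $\theta_k^j$ have uniformly bounded supports. We may assume that they converge weakly to limits $\theta^j$, with $\theta^j\ne0$ for $j\ge1$. The interactions between the pieces vanish in the limit. So does the effect of the cylinder on the escaping pieces. Therefore
\[
M_0=E_0[\theta^0]+\sum_{j=1}^KE_\infty[\theta^j].
\]

Suppose that $K\ge1$. For large and well-separated $b^1,\dots,b^K$, define
\[
\theta'(x):=\theta^0(x)+\sum_{j=1}^K|J'(x)|^2\,\theta^j\big(J(x)-b^je_1\big).
\]
The pieces have disjoint supports. On those with $j\ge1$,
\[
|J'|^2=1-\frac{2(x_1^2-x_2^2)-1}{|x|^4}<1 .
\]
The change of variables preserves mass, so $\theta'\in\calC$. By conformal invariance, the $j$-th piece has energy exactly $E_\infty[\theta^j]$. The interactions are nonnegative, and hence $E_0[\theta']\ge M_0$. But $0<\theta'<\lambda$ on a set of positive measure, which contradicts Lemma \ref{lem:patch}. Thus $K=0$.
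\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Foppl}(ii)}]
Apply Lemma \ref{lem:cpt} with $\nu_k>0$ and take a weak limit. This shows that $E_0$ has a maximizer. Now apply it with $\nu_k=0$ to arbitrary sequences of maximizers. Together with \eqref{eq:SV}, this shows that all maximizers are patches of area $\pi a^2$, supported in one compact subset of $D_+$, with multiplier $\gamma\ge\gamma_0$.

The functions $G_+\theta$ tend to zero at $\partial D_+$ and at infinity, uniformly over the maximizers. Choose an open set $U_1\Subset D_+$ which contains all their supports, and outside which $\Psi_0\le\gamma_0/2$. Take $s_1=-1$ and $\rho_1=\lambda\mathbf 1_{B_a}$. Then $\calS$ is the set of global maximizers, and $s_1\bp=\Psi_0$. For $t<\gamma$, the open set $U_1\cap\{\Psi_0>t\}$ contains the closure of the core, so its area exceeds $\pi a^2$. Hence $\beta_1\le\gamma_0/2<\gamma_0\le\gamma_1$, and Theorem \ref{thm:crit} and Proposition \ref{prop:max} apply.
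\end{proof}

\section{Arrays of identical vortices}\label{sec:array}

We now prove Theorem \ref{thm:array}. No symmetry is imposed in this section.

\subsection{The equilibrium}
For the unit disc with circulation $\Gamma>0$ around it,
\[
\psi^1_0=x_2+\phi,\qquad\phi:=-\frac{x_2}{|x|^2}-\Gamma\ell,\qquad h^1(x,x)=\frac1{2\pi}\log(1-|x|^{-2}).
\]
In polar coordinates $(\varrho,\vartheta)$, one vortex of circulation $\Gamma$ has the Kirchhoff--Routh function
\[
\calK^1=\frac{\Gamma^2}{4\pi}\log\big(\varrho^{-2}(1-\varrho^{-2})\big)+\Gamma(\varrho-\varrho^{-1})\sin\vartheta .
\]
The first term has a nondegenerate radial maximum at $\varrho=\sqrt2$. We fix $\Gamma$ so large that $\calK^1$ has a nondegenerate local maximum $z^1$ near $(0,\sqrt2)$.

Place unit discs at $c_k=(0,kL)$, $1\le k\le N$, with $L$ large. Set $\Phi:=x_2+\sum_k\phi(\cdot-c_k)$ and $\psi_0:=\Phi-\calT\Phi$. If $G^1$ is the Green's function for one disc and $G^1_j(x,y):=G^1(x-c_j,y-c_j)$, then $G(\cdot,y)=G_j^1(\cdot,y)-\calT G^1_j(\cdot,y)$. For $|y-c_j|\le3$, both $\Phi$ and $G_j^1(\cdot,y)$ have oscillation $O(1/L)$ on every circle. By Lemma \ref{lem:T},
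\begin{equation}\label{eq:L}
\|\psi_0-\Phi\|_\infty+\|G(\cdot,y)-G_j^1(\cdot,y)\|_\infty\le C/L .
\end{equation}
Take $\Gamma_1=\dots=\Gamma_N=\Gamma$. For $y_k$ near $z^1$, it follows that
\[
\calK(c_1+y_1,\dots,c_N+y_N)=\sum_k\calK^1(y_k)+\text{const}+O(1/L).
\]
The errors come from functions harmonic in each variable, so this holds in $C^2$. For large $L$, $\calK$ therefore has a nondegenerate local maximum $z$, with $z_k$ near $c_k+z^1$.

\begin{lemma}\label{lem:nofeed}
For large $L$, no vortex feeds another.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $|u_*-e_1|\le C/L$ at distance at least $L/4$ from the centers. Consider the streamlines through $(0,(k+\frac12)L+s)$, $|s|\le1$. Their heights vary by $O(1)$ while $|x_1|\le L$, so they stay in this region and are graphs over the whole $x_1$-axis. They fill a band which separates $z_1,\dots,z_k$ from $z_{k+1},\dots,z_N$. On the band $u_*\cdot e_1\ge\frac12$ and $|u_*|\le2$, and $\psi_*$ differs by at least $1$ between its two edges.

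Choose $R_0$ so that $B_{R_0}$ contains the discs $B(c_k,3)$ and $|u_*-e_1|\le\frac1{20}$ outside $B_{R_0}$. Let $X$ join two different vortices and satisfy \eqref{eq:feed} with $\eta\le\frac1{20}$. By Lemma \ref{lem:pass}(i), it stays in $\overline{B_{10R_0}}$. It must cross a band, where $\dot X_1\ge\frac14$, so the crossing takes time at most $80R_0$. During the crossing, $\psi_*(X)$ changes by at most $160R_0\eta$. This is less than $1$ for small $\eta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:array}}
Fix such an $L$, and let every $\rho_i$ be the indicator function of a disc of area $\Gamma$. By Theorem \ref{thm:conc} and Lemma \ref{lem:nofeed}, $\calS_\eps$ is stable for small $\eps$. Let $\bo=\eps^{-2}\sum\mathbf 1_{A_i}\in\calS_\eps$. Number the cores so that $\gamma_1(\bo)\le\gamma_2(\bo)$. By \eqref{eq:P}, $|\nabla\bp|\le C_1/\eps$ on $U_1\cup U_2$. Let $\tau>0$ be small.

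On the $\tau\eps$-neighborhood of $\supp\bt_2$, we have $\bp\ge\gamma_2(\bo)-C_1\tau$. By the Brunn--Minkowski inequality, this neighborhood has area at least $(\sqrt\Gamma+\sqrt\pi\tau)^2\eps^2$.

Next, the set $Z:=U_1\cap\{\bp>\gamma_1(\bo)+C_1\tau\}$ lies in $B(z_1,r/2)$, by \eqref{eq:thr} and \eqref{eq:conv}. Its $\tau\eps$-neighborhood is contained in $U_1\cap\{\bp>\gamma_1(\bo)\}$, whose area is at most $\Gamma\eps^2$. Hence $|Z|\le(\sqrt\Gamma-\sqrt\pi\tau)^2\eps^2$.

We can thus choose sets $Y_1\subset A_1\setminus Z$ and $Y_2\subset U_2\setminus A_2$, of diameter $O(\eps)$ and of equal area $c\tau\eps^2$ with $c=\sqrt{\pi\Gamma}$, such that $\inf_{Y_2}\bp\ge\sup_{Y_1}\bp-2C_1\tau$. With $f:=\eps^{-2}(\mathbf 1_{Y_2}-\mathbf 1_{Y_1})$, the function $\bo+f$ is a rearrangement of $\bo$, and
\[
H[\bo+f]-H[\bo]=\int\bp f+\frac12\int f\,Gf\ge\tau^2\big(c^2(\Lambda-C)-2cC_1\big).
\]
The right side is positive for small $\eps$, and $\|f\|\to0$ as $\tau\to0$. So $\bo$ is not a local maximizer.

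On the other hand, move a small mass $m$ from $A_1$ into $U_1\setminus B(z_1,r/2)$. By \eqref{eq:thr} and \eqref{eq:conv}, this changes $H$ by at most $-(\Gamma\Lambda-C)m+o(m)$ as $m\to0$. So $\bo$ is not a local minimizer either.\qed

\end{document}
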